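\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{defin}{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Prob}{Prob}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fv}{\mathfrak v}

\begin{document}
\title{RIGID GEOMETRIC STRUCTURES IN HIGHER RANK\\ AND THE ANALYTICITY OF PROJECTIVE FACTORS}
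\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a simple Lie group $G$ of real rank at least two act on a compact manifold $M$, preserving an analytic rigid geometric structure of algebraic type. By a theorem of Nevo and Zimmer, an ergodic stationary measure which is not invariant has a measurable projective factor. They obtained a smooth one when the fundamental group is small. We make no assumption on the fundamental group or on the support of the measure. When the measure is not invariant and the action is not amenable, we prove the following.

1) The measure lifts isomorphically to a covering of $M$, where it is carried by an invariant submanifold that fibers analytically and equivariantly over a non-trivial flag manifold. This flag manifold is read off from the Dynkin diagram of the maximal measurable projective factor.

2) If the measure has full support and lifts to no infinite covering, the analytic factor is defined on an open dense subset of $M$ itself.

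3) Bounded linear cocycles over the action, real or non-archimedean, are superrigid along certain root subgroups.

The main new tool is a relative property (T) for stationary actions.
\end{abstract}

\section{Introduction and statements of main results}

Throughout, $G$ is a connected simple Lie group with finite center and real rank at least two, and $P$ is a minimal parabolic subgroup. We fix an admissible probability measure $\mu$ on $G$: its support is compact and generates $G$ as a semigroup, and some convolution power is absolutely continuous. An action of $G$ on a compact manifold need not preserve a measure, but it has an ergodic $\mu$-stationary measure $\nu$. Nevo and Zimmer \cite{nz2} showed that $\nu$ has a maximal measurable projective factor $\phi:(M,\nu)\to G/Q$, with $Q\supseteq P$, and that $Q=G$ only when $\nu$ is invariant. At the other extreme, $Q=P$ exactly when the action on $(M,\nu)$ is amenable.

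Their construction says nothing about the regularity of $\phi$. One would like to know whether $\phi$ comes from the geometry of $M$, at least when $G$ preserves a rigid geometric structure in the sense of Gromov \cite{gr}. This is the problem taken up in \cite{nz3}. For analytic structures and measures of full support, it is shown there that a smooth projective factor exists on an open dense set unless the Zariski closure of the Gromov representation of $\pi_1(M)$ contains a copy of $\fg$ in its Lie algebra. This leaves out such basic examples as $G/\Gamma\times G/Q$. It is also shown there that in rank one a non-invariant stationary measure may have no projective factor at all. The centralizer theorem behind the positive result was later extended by Melnick \cite{me} and An \cite{an}. Measurable projective factors for smooth lattice actions in low dimensions were studied by Brown, Rodriguez Hertz and Wang \cite{brw}.

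We show that in higher rank no hypothesis on $\pi_1(M)$ is needed, provided that the action is not amenable and that one allows a covering.

\begin{defin}{\bf The parabolic subgroup $Q^\sharp$.}
Let $\Pi$ be the set of simple restricted roots, and $\Pi_Q\subseteq\Pi$ the set of simple roots of the Levi subgroup of $Q$. We define $Q^\sharp\supseteq Q$ by
$$\Pi\setminus\Pi_{Q^\sharp}=\{\beta\in\Pi\setminus\Pi_Q:\ \beta\text{ is adjacent to a root of }\Pi_Q\}.$$
\end{defin}

The Dynkin diagram is connected, so $Q^\sharp\ne G$ whenever $P\ne Q\ne G$. If $Q$ is a maximal parabolic subgroup then $Q^\sharp=Q$. When lifting the action to a covering of $M$ we replace $G$ by a finite covering group without further comment.

\begin{theorem}\label{main}{\bf Analytic projective factors.}
Let $G$ act analytically on a compact connected analytic manifold $M$, preserving a rigid analytic geometric structure of algebraic type. Let $\nu$ be any ergodic stationary measure, with maximal projective factor $\phi:M\to G/Q$. Then there exist
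\begin{enumerate}
\item a connected $G$-equivariant covering $p:M'\to M$ and a stationary measure $\nu'$ on $M'$, such that $p:(M',\nu')\to(M,\nu)$ is an isomorphism of measure spaces;
\item a $G$-invariant locally closed analytic submanifold $\Sigma\subseteq M'$ with $\nu'(\Sigma)=1$;
\item an analytic equivariant fibration $\Sigma\to G/Q^\sharp$, equal almost everywhere to $\phi\circ p$ followed by the projection $G/Q\to G/Q^\sharp$.
\end{enumerate}
In particular, either $\nu$ is invariant, or the action is amenable, or $\nu$ is carried by an immersed $G$-manifold which is analytically induced from a proper parabolic subgroup.
\end{theorem}

The group $Q^\sharp$ cannot be replaced by $Q$ in general (Remark \ref{sharp}). Two consequences of the theorem are as follows.

\begin{cor}\label{generic}{\bf Factors on open sets.}
In Theorem \ref{main}, suppose that $\nu$ is not invariant and that the action is not amenable.
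\begin{enumerate}
\item If $\nu$ is absolutely continuous, or merely gives no mass to analytic submanifolds of positive codimension, then $\Sigma$ is open in $M'$.
\item Suppose that $\nu$ has full support, and that no connected covering of $M$ of infinite degree has an equivariant $\nu$-measurable section. Then an open dense conull invariant subset of $M$ has an analytic equivariant map onto the non-trivial flag manifold $G/Q^\sharp$.
\end{enumerate}
\end{cor}

The hypothesis on coverings in (2) holds for totally engaging actions in the sense of \cite{lz}.

\begin{cor}\label{epi}{\bf Measures invariant under a parabolic subgroup.}
Let $M$ be as in Theorem \ref{main}, and let $\lambda$ be a probability measure on $M$ which is invariant and ergodic under a non-minimal parabolic subgroup. If $\lambda$ gives no mass to analytic submanifolds of positive codimension, then $\lambda$ is $G$-invariant.
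\end{cor}

This is a non-homogeneous counterpart of a theorem of Mozes \cite{mo}.

For comparison, Rodriguez Hertz and Wang \cite{rw} have recently classified analytic actions of higher rank lattices that preserve an ergodic volume, with no geometric structure assumed. They also describe an extension to all invariant measures, in which the model is immersed, as it is here. Their work starts from Zimmer's cocycle superrigidity theorem. That theorem fails for stationary measures, since any cocycle of $Q$ can be induced to $G$. Our second main result is a substitute for it. Recall that $\nu$ is determined by a $P$-invariant probability measure $\lambda$. The remaining terms are explained in \S 2.

\begin{theorem}\label{super}{\bf Superrigidity along a root subgroup.}
Let $(M,\nu)$ be any ergodic stationary $G$-space, with maximal projective factor $G/Q$. Let $\alpha\in\Pi_Q$ and $\beta\in\Pi\setminus\Pi_Q$ be adjacent, let $0\ne X\in\fg_{\alpha+\beta}$, and put $u_t=\exp tX$. Let $E$ be a bounded $G$-vector bundle over $M$, over a field $\F$ which is either $\R$ or a complete discretely valued field with countable residue field.
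\begin{enumerate}
\item If $\F=\R$, there is a $u_t$-invariant nilpotent section $\xi$ of $\End E$ over $(M,\lambda)$ such that the flow $u_t\exp(-t\xi)$ preserves a probability measure on the frame bundle of $E$ projecting to $\lambda$.
\item If $\F\neq\R$, then $u_t$ preserves a probability measure on the bundle of lattices in $E$ projecting to $\lambda$.
\end{enumerate}
\end{theorem}

We do not assume that $\lambda$ is $Q$-invariant or mixing. Its stabilizer may be the amenable group $P$.

We do not settle the problem of \cite{nz3} completely. Our method gives nothing for amenable actions, and we do not know whether full support alone suffices in Corollary \ref{generic}(2).

The proof runs as follows. A commutator argument, in the spirit of the high entropy method of Einsiedler and Katok \cite{ek}, produces $\xi$ and leaves a cocycle with zero Lyapunov exponents. Such a cocycle has an amenable reduction (\S 3). Over $\R$ this goes back to Furstenberg \cite{fu} and Ledrappier \cite{le}, but we need fields that are not locally compact. The amenable reduction is then made bounded along $u_t$ by a relative property (T), which we derive from the maximality of $G/Q$ (\S 4). Next we apply Theorem \ref{super} to the monodromy of the Killing fields at several places, as in Margulis' proof of arithmeticity. This makes the monodromy along $u_t$ discrete, so that Ratner's theorem applies (\S 6). The combination of superrigidity with Ratner's theorem is due, for invariant measures, to Zimmer \cite{z2}. Finally, the projective factor is read off from the Zariski closure of the distribution of the isotropy algebras (\S 7).

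\section{Stationary measures and bounded bundles}

\subsection{The fiber of the maximal projective factor}

Write $G=KAN$ with $AN\subseteq P$, and let $\nu_0$ be the stationary measure on $G/P$. Then $\nu=\int g\lambda\,d\nu_0(gP)$ for a unique $P$-invariant probability measure $\lambda$, and $\nu$ is ergodic if and only if $\lambda$ is. A bounded function on $G/P$ is determined $\nu_0$-almost everywhere by its integrals against the measures $g\nu_0$. See \cite{fu,nz1} for these facts.

Equivariant measurable maps will be taken strictly equivariant on an invariant conull Borel set \cite[Prop.~B.5]{z1}. Such a set is also conull for $\lambda$. We use two standard facts repeatedly.
\begin{itemize}
\item[(M)] \emph{Mautner's lemma.} In a unitary representation, a vector fixed by $a$ is fixed by every $g$ with $a^nga^{-n}\to e$ as $n\to+\infty$ or as $n\to-\infty$.
\item[(R)] \emph{Recurrence.} If a connected group of real triangular matrices preserves a probability measure on projective space, then the measure is carried by fixed points.
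\end{itemize}
By (R), $\phi=eQ$ almost everywhere for $\lambda$. Let $Q=L_QN_Q$ be the Levi decomposition, let $A_Q\subseteq A$ be the split center of $L_Q$, and let $K_Q=K\cap Q$. Put
$$Y=\phi^{-1}(eQ),\qquad \eta=\int_{K_Q}k\lambda\,dk .$$
The $G$-action on $(M,\nu)$ is induced from the non-singular $Q$-action on $(Y,\eta)$, so the latter is ergodic. The group $A_QN_Q$ preserves $\eta$. By (M), $L_Q$ is already ergodic on $Y$.

In \S\S 4--6 we fix $\alpha,\beta,X$ as in Theorem \ref{super} and write $U=\{u_t\}$. Let $\fv$ be the sum of the root spaces $\fg_\delta$ with $\delta\in\beta+\mathbb Z\Pi_Q$. It is an $L_Q$-module on which $A_Q$ acts by scalars. Let $N'\subseteq N_Q$ be the group generated by $\exp\fv$, so that $N'/[N',N']=\fv$ and $U\subseteq N'$. We put
$$J=L_Q\ltimes N'.$$

An extension $Z'\to Z$ of non-singular actions is \emph{measure-preserving} if its conditional measures depend equivariantly on the point of $Z$. When $Z$ is ergodic, the ergodic components of such an extension are again measure-preserving extensions of $Z$.

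\subsection{Bundles and bodies}

Let $\F$ be as in Theorem \ref{super}. If $\F\ne\R$, we write $\cO$ for its ring of integers and $\varpi$ for a uniformizer. Vector bundles are measurable and finite dimensional. They carry measurable norms, Euclidean for $\F=\R$ and defined by a lattice otherwise. An action on a bundle is \emph{bounded} if the operator norms of the elements of any compact set are uniformly bounded. Invariant sub-bundles, quotients and bundles of linear maps inherit this property.

For a vector space $E$, let $\cX(E)$ be the space of ellipsoids if $\F=\R$, and the countable set of lattices otherwise. A \emph{body} in $E$ is a non-zero compact convex symmetric set if $\F=\R$, and a non-zero finitely generated $\cO$-submodule otherwise. It need not span $E$. Put $\|B\|=\sup_{v\in B}\|v\|$.

Let $\cB(E)$ be the set of bodies modulo scalars. We represent its points by bodies of norm one and use the Hausdorff distance. This is a separable metric space, and $g\in\GL(E)$ acts on it with a Lipschitz constant bounded in terms of $\|g\|\|g^{-1}\|$.

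The space $\cB(E)$ need not be compact. However, the space $\mathcal S(E^*)$ of non-zero seminorms on $E^*$ (ultrametric if $\F\ne\R$), modulo positive scalars, is compact and metrizable for pointwise convergence. There is an equivariant Borel map
\begin{equation}\label{polar}
\mathcal S(E^*)\to\Prob\cB(E).
\end{equation}
It sends $q$ to the law of the body $\{v:|f(v)|\le t\,q(f)\text{ for all }f\}$, where $t$ is uniformly distributed in the compact group $\R_{>0}/|\F^*|$.

\subsection{The Lyapunov decomposition}

Let $E$ be a bounded $G$-bundle. Over $(M,\lambda)$ it has an $A$-invariant Lyapunov decomposition $E=\bigoplus_\chi E^\chi$, with $\chi\in\mathfrak a^*$. This is obtained by applying Oseledets' theorem to a basis of $\mathfrak a$. For non-archimedean fields see \cite{rag}; local compactness is not needed, by \cite{km} applied to the building of $\GL_n(\F)$. The exponents are constant, by (M) and the ergodicity of $P$.

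For $b\in\mathfrak a$ and $r\in\R$, put
\begin{equation}\label{filt}
E^{b\ge r}=\Bigl\{v:\ \limsup_{t\to+\infty}\tfrac1t\log\|\exp(-tb)v\|\le-r\Bigr\}.
\end{equation}
This filtration is defined at every point, and equals $\bigoplus_{\chi(b)\ge r}E^\chi$ almost everywhere for $\lambda$. It is preserved by every $g$ for which $\exp(-tb)g\exp(tb)$ stays bounded as $t\to+\infty$. Letting $b$ vary, we find for each positive root $\delta$ that
\begin{equation}\label{shift}
nE^\chi\subseteq\bigoplus_{t\ge0}E^{\chi+t\delta}\qquad(n\in\exp\fg_\delta).
\end{equation}
For $n\in N$, let $h(n)$ be the block diagonal part of $n$ with respect to the Lyapunov decomposition. Then $h$ is an action of $N$ on $E$ over $(M,\lambda)$. Indeed, it is the action on the graded bundle of \eqref{filt}, for a generic $b$ in the positive chamber.

\section{Cocycles with zero exponents}

Let $\sigma$ be a compactly supported, absolutely continuous probability measure on $J$ whose support generates $J$. Let $(Z,\zeta)$ be an ergodic non-singular $J$-space with $\sigma*\zeta=\zeta$. For a bounded $J$-bundle $E$ over $Z$, put
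$$\ell(g,z)=\log\max\bigl(\|g|_{E_z}\|,\|(g|_{E_z})^{-1}\|\bigr).$$

\begin{prop}\label{zero}{\bf Amenable reduction.}
Suppose that $\iint\ell\,d\sigma^{*n}d\zeta=o(n)$. Then, over some ergodic measure-preserving extension of $Z$, the bundle $E$ has an invariant flag in which every successive quotient carries an ellipsoid or a lattice that is invariant up to scalars.
\end{prop}

\begin{proof}
It suffices to find an equivariant map $z\mapsto\theta_z\in\Prob\cB(E_z)$. Such a map defines a measure-preserving extension over which there is an invariant class of bodies. Its span is the first step of the flag (in the real case take the John ellipsoid), and we continue with the quotient. To construct $\theta$ we may assume that $E$ has no proper non-zero invariant sub-bundle.

\emph{Step 1. Random bodies.}
Let $\Xi$ be the space of paths $(z_n,g_n)_{n\in\mathbb Z}$ of the stationary chain $z_{n+1}=g_nz_n$. Let $T$ be the shift, and put $c_n=g_{n-1}\cdots g_0$. By Kingman's theorem, $\ell(c_n,z_0)=o(n)$ almost surely. The past $(z_0,g_{-1},g_{-2},\dots)$ and the future $(z_0,g_0,g_1,\dots)$ are independent given $z_0$.

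The maps $m:\Xi\to\Prob\mathcal S(E^*_{z_0})$ that depend only on the past form a weak-$*$ compact convex set. It is preserved by the continuous affine map $m\mapsto g_{-1}(m\circ T^{-1})$. Take a fixed point and apply \eqref{polar}. We obtain a random measure $m\in\Prob\cB(E_{z_0})$, depending only on the past, with $m\circ T=g_0m$. In the same way we obtain $m^*\in\Prob\cB(E^*_{z_0})$, depending only on the future, with $m^*\circ T=g_0m^*$.

Enlarge $\Xi$ by choosing $C\in\cB(E^*_{z_0})$ with law $m^*$, and extend $T$ by $C\mapsto g_0C$. The measure is still $T$-invariant, and $C$ is independent of the past given $z_0$. Let $\bar m_z$ be the expectation of $m$ given $z_0=z$. Then
$$m_n=g_{-1}\cdots g_{-n}\bar m_{z_{-n}}$$
is the expectation of $m$ given $(C,z_0,g_{-1},\dots,g_{-n})$.

For bodies of norm one, put $\langle B,C\rangle=\sup\{|f(v)|:v\in B,\ f\in C\}$. We regard this as a function of the classes of $B$ and $C$. For representatives of norm one,
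\begin{equation}\label{pair}
\langle gB,gC\rangle\,\|gB\|\,\|gC\|=\langle B,C\rangle\le1 .
\end{equation}
A superscript $C$ on a measure will denote restriction to $\{B:\langle B,C\rangle>0\}$. By martingale convergence, almost surely $m_n^C\to m^C$, both weakly and on each of the sets $\{\langle B,C\rangle<1/j\}$, $j\in\mathbb N$.

Define the span of a measure on bodies as the smallest subspace containing almost every body. Since $m_0$ is a conditional expectation of $m_1$, the span of $m_1$ lies in that of $m_0$. Since $m_1\circ T=g_0m_0$, their dimensions have the same law, so they are equal. Thus the span of $\bar m_z$ is an invariant sub-bundle, and it is all of $E_z$. In particular $m_0^C\ne0$. The same argument shows that the span $E'$ of $m_0^C$ satisfies $E'\circ T=g_0E'$. Let $d=\dim E'$.

\emph{Step 2. The cocycle on $E'$ has bounded distortion at good times.}
Up to a null set, $\Xi$ is a countable union of sets $\Xi_0$ on each of which the following hold, for some constants $\epsilon>0$ and $D$.
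\begin{itemize}
\item[(a)] If a set of bodies has complement of $m_0^C$-measure less than $\epsilon$, then the union of its members contains a basis $v_1,\dots,v_d$ of $E'$ with $\|v_1\wedge\dots\wedge v_d\|\ge1/D$.
\item[(b)] $m_n^C\{B:\langle B,C\rangle<1/D\}<\epsilon$ for all $n$.
\item[(c)] The weak convergence $m_n^C\to m^C$ is uniform on $\Xi_0$.
\end{itemize}
For (a), choose finitely many bodies in the support of $m_0^C$ that together span $E'$, and take $\epsilon$ below the measures of small balls around them. Given $\epsilon$, property (b) holds for large $D$ by the convergence noted above. Property (c) is Egorov's theorem.

Call $n\ge0$ a return time of a point of $\Xi_0$ if $T^n$ takes the point into $\Xi_0$. Put $r_n=\|c_nC\|$. We have $c_nm_0^C=m_n^C\circ T^n$. At a return time, (b) and \eqref{pair} therefore give $r_n\|c_nB\|\le D$ outside a set of $m_0^C$-measure less than $\epsilon$. By (a), $r_n\|c_n|_{E'}\|$ is uniformly bounded at return times. Hence the additive cocycle
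$$S_n=d\log r_n+\log|\det(c_n|_{E'})|$$
is uniformly bounded above at return times.

The function $S_1$ is bounded and $S_n=o(n)$. So if $\tau$ is the first positive return time, then $\int_{\Xi_0}S_\tau=0$ by Kac's formula. The supremum $s$ of $S_n$ over all return times is bounded, and $s\ge S_\tau+s\circ T^\tau$. Integration shows that equality holds. Thus $S_n$ is also bounded below at return times. It follows that $\|c_n|_{E'}\|\,\|(c_n|_{E'})^{-1}\|$ is uniformly bounded at return times.

\emph{Step 3. Conclusion.}
The measures $m_0^C$ and $m^C$ are both carried by $\cB(E')$, since the first is a conditional expectation of the second. Their images under $c_n$ are $m_n^C\circ T^n$ and $m^C\circ T^n$. By (c), the distance between these images tends to zero along return times. At those times $c_n$ is uniformly bi-Lipschitz on $\cB(E')$. Hence $m_0^C=m^C$ on $\Xi_0$, and so almost everywhere.

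Let $\theta_z$ be the largest measure which is dominated by $m$ for almost every past ending at $z$. By Fubini's theorem it dominates $\bar m_z^C$ for some $C$, so it is non-zero. Almost surely $\theta_{z_1}\le m\circ T=g_0m$. Since $g_0$ is independent of the past, $g_0^{-1}\theta_{z_1}\le\theta_{z_0}$. The total masses have the same law, so equality holds. Thus $\theta$ is equivariant under $\sigma$-almost every element, and hence under $J$. It remains to normalize it.
\end{proof}

\section{Relative property (T) for stationary actions}

The maximality of the factor $G/Q$ enters the proof of Theorem \ref{super} through the following lemma.

\begin{lemma}\label{nomeasure}
There is no $L_Q$-equivariant measurable map $Y\to\Prob\PP(\fv^*)$.
\end{lemma}

\begin{proof}
Suppose that $y\mapsto\theta_y$ is such a map. It is $A_Q$-invariant, hence $N_Q$-invariant by (M). So it is $Q$-equivariant, with $N_Q$ acting trivially on $\fv^*$, and $\int\theta_y\,d\lambda(y)$ is a $P$-invariant measure.

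The algebra $\mathfrak n$ is generated by the simple root spaces. Hence the $N$-fixed vectors of $\fv^*$ form the weight space $\fv_0$ of weight $-\beta$. By (R), $\theta_y$ is carried by $\PP(\fv_0)$ for $\lambda$-almost every $y$. For $\eta$-almost every $y$ it is therefore carried by a $Q$-translate of $\PP(\fv_0)$.

By the Bruhat decomposition, distinct translates are disjoint. So we obtain an equivariant map $Y\to Q/Q_1$, where $Q_1\supseteq P$ is the stabilizer of $\fv_0$. We have $Q_1\ne Q$, because the reflection in $\alpha$ moves $\beta$. Inducing to $G$ gives a projective factor $M\to G/Q_1$, contrary to the maximality of $G/Q$.
\end{proof}

A sequence of sections $v_i$ of a unitary $J$-bundle is called \emph{almost invariant} if $\|v_i\|\le1$ pointwise and $\|gv_i-v_i\|\to0$ in measure for every $g\in J$.

\begin{prop}\label{relT}{\bf Relative property (T).}
Let $Z\to Y$ be a measure-preserving extension of $J$-spaces, and let $(v_i)$ be an almost invariant sequence of sections of a unitary Hilbert $J$-bundle over $Z$. Then the $L^2$-distance from $v_i$ to the space of $N'$-invariant sections tends to zero.
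\end{prop}

The proof adapts Burger's argument with spectral measures \cite{bu} and Serre's treatment of central extensions \cite[\S1.7]{bhv}; compare \cite{cms}.

\begin{proof}
The group $N'$ preserves the measure on $Z$. Let $\Omega$ be its space of ergodic components. The group $J$ permutes the components and preserves their invariant probability measures. For $\omega\in\Omega$, let $\cK_\omega$ be the space of $L^2$-sections over $\omega$ that are orthogonal to the $N'$-invariant ones. The projections of the $v_i$ form an almost invariant sequence in $\cK$. So it suffices to prove the following claim.

\emph{If a unitary $J$-bundle $\cK$ over $\Omega$ has no non-zero $N'$-fixed vectors in its fibers, then every almost invariant sequence $(w_i)$ in $\cK$ tends to zero in measure.}

Let $N'=N_1\supset N_2\supset\cdots$ be the lower central series. We argue by induction on the least $j$ for which $N_{j+1}$ acts trivially.

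Let $j=1$. The spectral measure of $w_i(\omega)$ is carried by $\fv^*\setminus\{0\}$. Let $\theta_{i,\omega}$ be its image on $\PP(\fv^*)$; it has mass $\|w_i(\omega)\|^2$. For $g\in L_Q$, the total variation of $g\theta_{i,\omega}-\theta_{i,g\omega}$ tends to zero in measure. If $w_i$ does not tend to zero, some weak-$*$ limit point is a non-zero equivariant family of finite measures on $\PP(\fv^*)$. Pull it back to $Z$ and integrate over the fibers of $Z\to Y$. The resulting family has constant mass, by ergodicity, and this contradicts Lemma \ref{nomeasure}.

Let $j>1$. The sub-bundle of $N_j$-fixed vectors is covered by induction, so we may assume it is zero. Decompose $\cK_\omega=\int^\oplus\cK_{\omega,\psi}\,d\psi$ according to the characters $\psi\ne1$ of the central subgroup $N_j/N_{j+1}$. Put
$$\widehat\cK_\omega=\int^\oplus\cK_{\omega,\psi}\otimes\overline{\cK_{\omega,\psi}}\,d\psi,\qquad
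\widehat w=\int^\oplus\frac{w_\psi\otimes\overline{w_\psi}}{\|w_\psi\|}\,d\psi .$$
The integrand is homogeneous of degree one in $w_\psi$. So the construction does not depend on the choice of $d\psi$ in its measure class, and $w\mapsto\widehat w$ is a $J$-equivariant map into a unitary $J$-bundle. It preserves norms and is $3$-Lipschitz. Hence $(\widehat w_i)$ is almost invariant.

The group $N_j$ acts trivially on $\widehat\cK$. An $N'$-fixed vector of $\widehat\cK_\omega$ would give a non-zero Hilbert--Schmidt operator commuting with $N'$ on some $\cK_{\omega,\psi}$. It would thus give a finite dimensional unitary representation of $N'$ that is non-trivial on $[N',N']$. This is impossible for a connected nilpotent group. By induction, $\widehat w_i\to0$, and so $w_i\to0$.
\end{proof}

\section{Superrigidity along a root subgroup}

{\bf Proof of Theorem \ref{super}.} We compare the action of $U$ with the block diagonal action $h$ of \S 2.3.

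\emph{Step 1. The unipotent part.}
Put $\delta=\alpha+\beta$. For $u\in U$ let $\pi(u)=h(u)^{-1}u$. By \eqref{shift} this is a unipotent automorphism of $E$ covering the identity.

Let $\varepsilon$ be $\alpha$ or $\beta$. Let $N_\varepsilon\subseteq N$ be the group corresponding to the roots $i\varepsilon+j\delta$ with $i>0$ and $j\ge0$. It is normalized by $U$. Choose $b\in\ker\delta$ with $\varepsilon(b)>0$. Then $UN_\varepsilon$ preserves the filtration \eqref{filt}, and so acts on the graded bundle, which we identify with $E$. By \eqref{shift}, in this action $U$ acts as it does originally, while $N_\varepsilon$ acts by $h$. Therefore
$$u\,h(n)\,u^{-1}=h(unu^{-1})=h(u)h(n)h(u)^{-1}\qquad(n\in N_\varepsilon).$$
So $\pi(u)$ commutes with $h(N_\alpha)$ and $h(N_\beta)$. Since $X\in[\fg_\alpha,\fg_\beta]$, it commutes with $h(U)$.

It follows that $t\mapsto\pi(u_t)$ is a measurable homomorphism, and hence defines a continuous one-parameter group in almost every fiber. If $\F\ne\R$, this group is trivial. If $\F=\R$, it has the form $\exp t\xi$, with $\xi$ nilpotent and $U$-invariant, and $h(u_t)=u_t\exp(-t\xi)$.

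A measure on ellipsoids lifts canonically to a measure on frames. So in both cases it remains to show that $h(N')$ preserves a probability measure on $\cX(E)$ projecting to $\lambda$.

\emph{Step 2. A bundle with zero exponents.}
Take $b$ in the Lie algebra of $A_Q$, positive on the roots of $N_Q$. The filtration \eqref{filt} is then $Q$-invariant. Let $F$ be its graded bundle, a bounded $Q$-bundle over $Y$. Over $(Y,\lambda)$ we identify $F$ with $\bigoplus E^\chi$, and by \eqref{shift} $N'$ acts on it by $h$.

Let $\eta_y$ be the $N'$-ergodic component of $y$. On $Z=Y\times Y$ put
$$\lambda_2=\int\eta_y\otimes\eta_y\,d\lambda(y),\qquad
\zeta=\int\eta_y\otimes\eta_y\,d\eta(y)=\int_{K_Q}k\lambda_2\,dk .$$
Let $L_Q$ act diagonally, and let $N'$ act on the first coordinate only. This is an action of $J$, and the first projection makes $(Z,\zeta)$ a measure-preserving extension of $Y$. It is ergodic, since an invariant function depends only on the second coordinate and $L_Q$ is ergodic on $Y$. The measure $\lambda_2$ is invariant under $AN\cap J$, and $J=K_Q(AN\cap J)$. Hence $\zeta$ is $\sigma$-stationary for every left $K_Q$-invariant $\sigma$. We fix such a $\sigma$ as in \S 3.

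Over each ergodic component, the $N'$-invariant sections of $\End F$ form a space of dimension at most $(\dim F)^2$. By the von Neumann selection theorem, a basis $e_1,\dots,e_r$ can be chosen measurably in the component. For $y,y'$ in the same component, define
$$\cH_{y,y'}=\{R:F_{y'}\to F_y\ \text{linear}:\ Re_i(y')=e_i(y)R\text{ for all }i\}.$$
This does not depend on the basis, so $\cH$ is a bounded $J$-bundle over $Z$.

Almost every $\cH_{y,y'}$ contains an isomorphism. To see this, note that the conjugacy class of the tuple $(e_i(y))$ is an $N'$-invariant function of $y$. Tuples of matrices that are conjugate over $\overline\F$ are conjugate over $\F$. So the conjugacy classes are locally closed, and hence countably separated. The function is therefore constant on each component.

Over $\lambda$, the projections onto the spaces $E^\chi$ are among the invariant sections. So over $\lambda_2$ the elements of $\cH$ map $E^\chi_{y'}$ to $E^\chi_y$, and all exponents of $A$ on $\cH$ vanish.

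We now check the hypothesis of Proposition \ref{zero} for $\cH$. Put $|g|=\log\|\Ad g\|$. The function $\bar\ell(g)=\int\ell(g,z)\,d\lambda_2(z)$ is subadditive on $AN\cap J$, and it is $o(|a|)$ for $a\in A$. Every $n\in N\cap J$ can be written as $an_0a^{-1}$, with $n_0$ in a fixed compact set and $|a|=O(1+|n|)$. Hence $\bar\ell(g)=o(|g|)$ on $AN\cap J$. The decomposition $J=K_Q(AN\cap J)$ now gives $\int\ell(g,z)\,d\zeta(z)=o(|g|)$ on $J$, as required.

\emph{Step 3. Almost invariant vectors.}
Let $Z'\to Z$ be the extension that Proposition \ref{zero} gives for $\cH$, and trivialize $\cH$ over $Z'$ by frames adapted to the flag.

If $\F=\R$, the cocycle takes values in the group of block triangular matrices with conformal diagonal blocks. This is a closed amenable subgroup of $\GL_d(\R)$, where $d=\dim\cH$. So it has almost invariant unit vectors in $L^2(\GL_d(\R))$.

If $\F\ne\R$, the cocycle takes values in the block upper triangular matrices with diagonal blocks in $\varpi^{j_i}\GL_{d_i}(\cO)$, $j_i\in\mathbb Z$. Such a matrix maps the lattice $\bigoplus\varpi^{m_i}\cO^{d_i}$ to $\bigoplus\varpi^{m_i+j_i}\cO^{d_i}$, once all the differences $m_{i+1}-m_i$ are large. Take larger and larger cubes of indices $(m_i)$ on which these differences tend to infinity. Their normalized indicator functions are almost invariant unit vectors in $\ell^2(\cX(\F^d))$.

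In both cases Proposition \ref{relT} gives $N'$-invariant sections that are non-zero on sets of measure tending to one. Normalizing their squared moduli and patching, we obtain an $N'$-equivariant map $Z'\to\Prob\cX(\cH)$.

Given $B\in\cX(\cH_{y,y'})$, the vectors $Rv$ with $R\in B$ and $\|v\|\le1$ generate a body in $F_y$. It spans $F_y$, since $\cH_{y,y'}$ contains an isomorphism. Taking the John ellipsoid in the real case, we get a map $\cX(\cH_{y,y'})\to\cX(F_y)$. This map commutes with $N'$, which does not move $y'$.

Integration over the fibers of $Z'\to Y$ now yields an $N'$-equivariant map $Y\to\Prob\cX(F)$ over $\eta$. By Fubini's theorem it is equivariant over $k\lambda$ for some $k\in K_Q$. Since $k$ normalizes $N'$, translation by $k^{-1}$ gives such a map over $\lambda$. \qed

\section{Rigid geometric structures: the isotropy map}

From now on $M$ and $\nu$ are as in Theorem \ref{main}.

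\subsection{Killing fields and their isotropy algebras}

We use the following results of Gromov on compact analytic manifolds with a rigid analytic structure of algebraic type (\cite[\S\S1.6, 1.7, 3]{gr}; see also \cite{an}).
\begin{itemize}
\item The algebra $\fk$ of Killing fields on the universal cover is finite dimensional, and every germ of a Killing field extends to an element of $\fk$.
\item For large $r$, the orbits of the infinitesimal automorphisms of order $r$ form a countably separated partition of $M$ into locally closed analytic submanifolds. Their tangent spaces are spanned by the Killing fields.
\item The germs of automorphisms fixing a point $x$ form a real algebraic group. Its Lie algebra is the algebra $\fk_x$ of Killing fields vanishing at $x$.
\end{itemize}
By ergodicity, $\nu$ and $\lambda$ are carried by a connected component $O$ of one of these submanifolds, and $O$ is $G$-invariant.

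Let $\Lambda\subset\GL(\fk)$ be the image of $\pi_1(M)$. It is finitely generated. Let $\widetilde M$ be the covering of $M$ with deck group $\Lambda$, on which the fields of $\fk$ are defined. The center of the universal cover of $G$ acts on $\fk$ through a finite group. So, after passing to a finite cover, $G$ acts on $\widetilde M$ and on $\fk$, commuting with $\Lambda$. A tilde will denote the lift to $\widetilde M$ of a set or a measure.

The \emph{isotropy map} is
$$\Psi:\widetilde O\to W=\Gr(\fk),\qquad \Psi(x)=\fk_x,$$
where $W$ is the Grassmannian of the appropriate dimension. It is analytic and $G\times\Lambda$-equivariant.

\begin{lemma}\label{metric}
The map $\Psi$ has constant rank, and its fibers carry a smooth family of Riemannian metrics that is invariant under $G\times\Lambda$.
\end{lemma}

\begin{proof}
For $v\in\fk$, the vector $v(x)$ lies in $\ker d\Psi_x$ if and only if $[v,\fk_x]\subseteq\fk_x$. So $\ker d\Psi_x$ is the subspace of $T_x\widetilde O$ fixed by the identity component of the isotropy group. That group is algebraic, so it acts on $\ker d\Psi_x$ through a finite group and preserves an inner product. Transport this inner product by local automorphisms, which act transitively on $O$.
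\end{proof}

\subsection{Discreteness of the monodromy along $U$}

A representation of $\Lambda$ on $\F^n$ defines a flat $G$-bundle $\Lambda\backslash(\widetilde M\times\F^n)$, where $G$ acts on the first factor. It is bounded for the norms given by a relatively compact fundamental domain.

\begin{lemma}\label{discrete}
There are finitely many representations $\tau_i$ of $\Lambda$ over complete discretely valued fields with countable residue fields, and countably many real representations $\rho_j$, with the following property. If a subgroup of $\Lambda$ preserves a lattice in each $\tau_i$, then some $\rho_j$ maps it injectively onto a discrete group.
\end{lemma}

\begin{proof}
The entries of $\Lambda$ generate a finite extension of a purely transcendental field $\mathbb Q(t)$, where $t=(t_1,\dots,t_s)$. Restriction of scalars gives a faithful representation over a ring $\mathbb Z[t][1/f]$. Let the $\tau_i$ be its completions at the prime factors of $f$ in $\mathbb Z[t]$ and, if $s>0$, at the valuation given by the degree. Let the $\rho_j$ be the finite sums of its specializations at rational points where $f\ne0$.

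Suppose a subgroup is bounded in every $\tau_i$. Then its entries have the form $q/f^e$, with $e$ fixed and $q\in\mathbb Z[t]$ of bounded degree. Evaluation at suitably many rational points is injective on the real polynomials of that degree. It therefore maps the set of these entries injectively onto a closed discrete set.
\end{proof}

\subsection{Ergodic components of $U$}

For $w\in W$ and a Lie algebra $\fl$ acting on $W$, we write $\fl w\subseteq T_wW$ for the tangent space to the orbit.

\begin{theorem}\label{orbits}{\bf Homogeneity of the isotropy algebras.}
There is a countable family $\mathcal L$ of connected Lie subgroups of $\GL(\fk)$, all commuting with $G$, with the following property. For almost every $U$-ergodic component $\kappa$ of $\lambda$, there are $L\in\mathcal L$ and $w\in W$ such that $Xw\in\fl w$, and $\Psi_*\widetilde\kappa$ is absolutely continuous with respect to the sum of the $\Lambda$-translates of Lebesgue measure on the orbit $Lw$.
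\end{theorem}

\begin{proof}
Apply Theorem \ref{super} to the flat bundles defined by the $\tau_i$, the $\rho_j$ and $\fk$. For almost every $\kappa$, the conclusions hold over $\kappa$ for all these bundles.

For the $\tau_i$, form the relative product over $\kappa$ of the invariant measures on lattices, and take an ergodic component. There are only countably many tuples of lattices, so this component lies over a single $\Lambda$-orbit of tuples. Thus $\kappa$ lifts to a $U$-invariant probability measure on $\Lambda_1\backslash\widetilde M$, where $\Lambda_1$ is the stabilizer of a tuple. Choose $\rho_j$ for $\Lambda_1$ by Lemma \ref{discrete}. Then $\Lambda_1$ embeds as a discrete subgroup $\Gamma$ of $H=\GL(\fk)\times\GL_n(\R)$, where $n=\dim\rho_j$. Only countably many pairs $(H,\Gamma)$ arise.

Now lift further to the frame bundles of $\fk$ and $\rho_j$, and take an ergodic component. We obtain an ergodic probability measure on $\Lambda_1\backslash(\widetilde M\times H)$, projecting to $\kappa$, for the flow
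$$(x,s)\mapsto(u_tx,\exp(-t\xi_x)s).$$
The function $s^{-1}\xi_xs$ is invariant, so it is a constant nilpotent element $\xi_0$. The flow is therefore $(x,s)\mapsto(u_tx,s\exp(-t\xi_0))$. Its projection to $\Gamma\backslash H$ is an ergodic unipotent flow.

We apply Ratner's theorem \cite{ra}. After multiplying $s$ on the right by a constant, the law of $\Gamma s$ is the invariant measure on $\Gamma\backslash\Gamma\widehat L$. Here $\widehat L$ is a closed connected group that contains $\exp\R\xi_0$ and meets $\Gamma$ in a lattice. For given $\Gamma$ there are only countably many such groups \cite[Thm.~1.1]{ra}.

The group $\widehat L$ lies in the Zariski closure $\overline\Gamma$ of $\Gamma$. Indeed, $\overline\Gamma\backslash H$ embeds equivariantly in a projective space, so by (R) and ergodicity the coset $\overline\Gamma s$ is constant. Hence the projection $L$ of $\widehat L$ to $\GL(\fk)$ commutes with $G$, and so does the first component $s_1$ of $s$.

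Finally, the function $s_1^{-1}\Psi(x)$ is well defined on the quotient, and the flow transforms it by the unipotent group $u_t\exp(t\xi_0)$. By (R) and ergodicity, it is a constant $w$ fixed by that group. Thus $Xw\in\fl w$ and $\Psi(x)=s_1w$. The assertion follows from the description of the law of $s$.
\end{proof}

\section{Proof of Theorem \ref{main} and its corollaries}

{\bf Proof of Theorem \ref{main}.} There are four steps.

\emph{Step 1. The covering.}
Give $W$ the measure class of $\Psi_*\widetilde\lambda$, which is invariant under $P\times\Lambda$. Let $\mathcal V$ be the family of irreducible real algebraic subsets of $W$ that have positive measure and the least possible dimension. Their proper algebraic subsets are null. So distinct members meet in null sets, and $\mathcal V$ is countable. The group $P\times\Lambda$ permutes $\mathcal V$, transitively since $\lambda$ is ergodic. The identity component of $P$ fixes each member, so the $P$-orbits are finite.

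Let $V\subseteq W$ be the union of the members of one $P$-orbit. Let $\Lambda'$ and $Q'$ be its stabilizers in $\Lambda$ and in $G$. The group $Q'$ contains $P$, so it is parabolic. Put $M'=\Lambda'\backslash\widetilde M$.

The sets $\Psi^{-1}(\gamma V)$, $\gamma\in\Lambda/\Lambda'$, partition $\widetilde M$ modulo $\widetilde\lambda$-null sets. So the restriction of $\widetilde\lambda$ to $\Psi^{-1}(V)$ descends to a $P$-invariant probability measure $\lambda'$ on $M'$, which $p$ maps isomorphically to $\lambda$. The measure $\nu'=\int g\lambda'\,d\nu_0(gP)$ is stationary and projects to $\nu$.

\emph{Step 2. The map $p$ is an isomorphism for $\nu'$.}
Write $\nu'=\int\theta_x\,d\nu(x)$, where $\theta_x$ is a probability vector on the countable set $p^{-1}(x)$. Stationarity gives
$$\theta_x=\int g\theta_{g^{-1}x}\,\frac{dg\nu}{d\nu}(x)\,d\mu(g).$$
Apply Jensen's inequality to the square of the $\ell^2$-norm and integrate over $x$. The two sides have the same integral, so by strict convexity $\theta$ is equivariant.

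For a bounded Borel function $f$ on $M'$, put $\bar f(x)=\theta_x(f)$. Then $g\nu'(f)=g\nu(\bar f)$ for all $g$. By \S 2.1, $g\lambda'(f)=g\lambda(\bar f)$ for $\nu_0$-almost every $gP$. Thus $g\lambda'=\int\theta_x\,d(g\lambda)(x)$. Since $p$ is an isomorphism for $g\lambda'$, the measure $\theta_x$ is a point mass for $g\lambda$-almost every $x$, and hence for $\nu$-almost every $x$.

\emph{Step 3. An analytic map to $G/Q'$.}
Use Pl\"ucker coordinates on $W$. Let $I$ be the space of forms vanishing on $V$, of a fixed degree large enough that they define $V$. For $w\in W$ with Pl\"ucker vector $\widehat w$, put
$$\Phi(w)=\{\,g\mapsto f(g^{-1}\widehat w):\ f\in I\,\}.$$
This is a subspace of a fixed finite dimensional $G$-module of functions on $G$. The map $\Phi$ is $G$-equivariant. It is $\Lambda'$-invariant, because $\Lambda'$ preserves $I$ and commutes with $G$. So $\Phi\circ\Psi$ descends to $O'=p^{-1}(O)$. The common zero set of $\Phi(w)$ is
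$$Z(w)=\{g\in G:\ w\in gV\}.$$

By (R), $\Phi(w)$ is fixed by $AN$ for almost every $w\in V$. Then $Z(w)$ is invariant under $N$ on the left and $P$ on the right, so it is a union of Bruhat cells. It is therefore invariant under $P$ on the left, and by ergodicity of $\lambda'$ it is almost surely a fixed set. If $g$ belongs to this set, then $gV$ contains almost every point of $V$. Hence $gV\supseteq V$, and $g\in Q'$. So $Z(w)=Q'$ for almost every $w\in V$.

The group $P/AN$ is compact, so by ergodicity $\Phi(w)$ lies almost surely in a single orbit $P\Phi_0$. The stabilizer of $\Phi_0$ in $G$ contains $AN$. It is contained in $Q'$, since it preserves the zero set of $\Phi_0$. Thus $G\Phi_0$ is a compact analytic submanifold of a Grassmannian, with an analytic equivariant map to $G/Q'$.

The set $\Sigma_0=\{x\in O':\Phi(\Psi(x))\in G\Phi_0\}$ is invariant and $\nu'$-conull. Locally on $O'$, the space $\Phi(\Psi(x))$ is the image of a linear map that depends analytically on $x$. So $\Sigma_0$ is a closed analytic subset of the open set where this map has rank at least $\dim\Phi_0$, and $\Phi\circ\Psi$ is analytic on every submanifold contained in $\Sigma_0$.

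The regular points of top dimension of a semianalytic set form a submanifold, whose complement in the set is semianalytic of smaller dimension \cite{bm}. Repeating this divides $\Sigma_0$ canonically into finitely many locally closed analytic submanifolds. They are $G$-invariant, so one of them, say $\Sigma$, is conull.

We have obtained an analytic equivariant map $\Sigma\to G/Q'$. It is a fibration, because its target is homogeneous. By Step 2 it is a projective factor of $(M,\nu)$. Hence $Q\subseteq Q'$, and the map agrees almost everywhere with the one induced by $\phi$.

\emph{Step 4. $Q'\subseteq Q^\sharp$.}
Suppose not. Then there are adjacent roots $\alpha\in\Pi_Q$ and $\beta\in\Pi_{Q'}\setminus\Pi_Q$. Let $G_1$ be the connected simple factor of the Levi subgroup of $Q'$ that has $\alpha$ and $\beta$ among its roots. It preserves each irreducible component of $V$. Choose $0\neq X\in\fg_{\alpha+\beta}\subseteq\fg_1$ and apply Theorem \ref{orbits}. We will show that $\lambda$ is $G_1$-invariant.

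For $L\in\mathcal L$, the set $B_L=\{w:Xw\in\fl w\}$ is defined by rank conditions, so it is constructible. Its intersection with a component of $V$ is therefore either null, or contains a conull Zariski open subset of that component. So for almost every $w\in B_L\cap V$ we have $g^{-1}w\in B_L$ for all $g\in G_1$ near $e$. As $L$ commutes with $G$, this means $(\Ad(g)X)w\in\fl w$. Since $\fg_1$ is simple, we conclude that
\begin{equation}\label{tangent}
\fg_1w\subseteq\fl w .
\end{equation}
The same argument applies to the $\Lambda$-translates of $V$. Hence the set of points which lie in some $B_L$ and violate \eqref{tangent} for that $L$ is null. Here we use that $\mathcal L$ is countable.

This set is then $\Psi_*\widetilde\kappa$-null for almost every $U$-ergodic component $\kappa$. For such a $\kappa$, the orbit $Lw$ of Theorem \ref{orbits} lies in $B_L$ and has positive measure for $\Psi_*\widetilde\kappa$. So \eqref{tangent} holds at one of its points. Since $G_1$ commutes with $L$, it preserves $Lw$ and its Lebesgue measure class. Thus $\Psi_*\widetilde\kappa$ is absolutely continuous with respect to a $G_1$-quasi-invariant probability measure $\vartheta$ on $W$.

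It remains to deal with the fibers of $\Psi$. We use the metrics of Lemma \ref{metric}, and write $\mathrm{vol}_w$ for the volume on $\Psi^{-1}(w)$. Let $r(x)>0$ be the supremum of the radii $r\le1$ for which the closed $r$-ball about $x$ in its fiber is compact. For $0<\epsilon<1$, replace each point $x$ by the normalized volume on the ball of radius $\epsilon r(x)$. This operation on measures commutes with $G\times\Lambda$. It turns $\lambda$ and $\kappa$ into measures $\lambda_\epsilon$ and $\kappa_\epsilon$. The measure $\lambda_\epsilon$ is $P$-invariant and tends weakly to $\lambda$ as $\epsilon\to0$.

The measure $\widetilde\kappa_\epsilon$ is absolutely continuous with respect to $\int\mathrm{vol}_w\,d\vartheta(w)$. The latter is a locally finite, $G_1$-quasi-invariant measure on $\widetilde O$. It follows that $g\mapsto g\kappa_\epsilon$ is continuous in total variation on $G_1$. So if $\mu_1$ is a probability measure on $G_1$ equivalent to Haar measure, then $\kappa_\epsilon\ll\mu_1*\kappa_\epsilon$. Integrating over $\kappa$ gives $\lambda_\epsilon\ll\mu_1*\lambda_\epsilon$.

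The measure $\mu_1*\lambda_\epsilon$ is $G_1$-quasi-invariant. The square root of the density of $\lambda_\epsilon$ is a vector in the unitary representation of $G_1$ on $L^2(\mu_1*\lambda_\epsilon)$, and it is fixed by $A\cap G_1$. By (M) it is fixed by $G_1$. Hence $\lambda_\epsilon$ is $G_1$-invariant, and so is $\lambda$.

Since $\phi=eQ$ almost everywhere for $\lambda$, this forces $G_1\subseteq Q$, contrary to $\beta\notin\Pi_Q$. Therefore $Q'\subseteq Q^\sharp$. Composing the map of Step 3 with $G/Q'\to G/Q^\sharp$ proves (1)--(3). The last assertion follows from \cite{nz2}, which gives $Q\ne G$ when $\nu$ is not invariant. \qed

\vskip0.1truein
\noindent{\bf Proof of Corollary \ref{generic}.}
The image $p(\Sigma)$ carries $\nu$ and is a countable union of submanifolds of dimension $\dim\Sigma$. This gives (1).

In (2), Step 2 provides an equivariant section of $M'\to M$, so $\Lambda'$ has finite index in $\Lambda$. Then $\mathcal V$ is finite. The proof of the theorem applies unchanged with $V$ equal to the union of all members of $\mathcal V$, and now $M'=M$. The submanifold $\Sigma$ is dense, since $\nu$ has full support. Being locally closed, it is open. \qed

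\vskip0.1truein
\noindent{\bf Proof of Corollary \ref{epi}.}
We may assume that the parabolic subgroup contains $P$. By (M), $\lambda$ is $P$-ergodic, so it defines an ergodic stationary measure. The stabilizer of $\lambda$ lies in $Q$, so $Q\ne P$. If $\lambda$ is not $G$-invariant, then $Q\ne G$ by \cite{nz2}, and so $Q^\sharp\ne G$. But then $\lambda'$ is carried by a fiber of $\Sigma\to G/Q^\sharp$, which has positive codimension. This contradicts the hypothesis. \qed

\begin{remark}\label{sharp}
{\bf The maximal factor need not be analytic.}
Let $G=SL_4(\R)$, with simple roots $\alpha_1,\alpha_2,\alpha_3$, and let $Q_1$ be the stabilizer of a plane. Its identity component $Q_1^0$ maps onto $S\times S$, where $S=PSL_2(\R)$. Let $\Gamma\subset S$ be a closed surface group. Let $\Gamma$ act on $\PP^1(\R)$ by a second Fuchsian representation, not conjugate to the first in $PGL_2(\R)$, and let $f$ be the boundary homeomorphism between the two. Put
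$$Y_1=\Gamma\backslash S,\qquad Y_2=\Gamma\backslash(S\times\PP^1(\R)),\qquad M=G\times_{Q_1^0}(Y_1\times Y_2).$$
The compact manifold $M$ is locally modelled on an algebraic homogeneous space of $G\times S^3$. So it carries an invariant rigid analytic structure of algebraic type \cite[\S0.4]{gr}.

Take Haar measure on $Y_1$, and on $Y_2$ take the image of Haar measure under $s\mapsto(s,f(s\infty))$. Their product defines an ergodic stationary measure on $M$ with $\Pi_Q=\{\alpha_1\}$, so that $Q^\sharp=Q_1$. Suppose the map to $G/Q$ were analytic in the sense of Theorem \ref{main}. Then the product measure would be carried by countably many proper local analytic subsets of $Y_1\times Y_2$. By Fubini's theorem, $f$ would agree with an analytic function on a set of positive measure. This is impossible, since $f$ is a singular homeomorphism \cite{ku}.
\end{remark}

\begin{thebibliography}{99}

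\bibitem{an} J. An, \emph{Rigid geometric structures, isometric actions, and algebraic quotients}, arXiv:1005.1423.

\bibitem{bhv} B. Bekka, P. de la Harpe and A. Valette, \emph{Kazhdan's Property (T)}, Cambridge University Press, 2008.

\bibitem{bm} E. Bierstone and P. Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES 67 (1988), 5--42.

\bibitem{brw} A. Brown, F. Rodriguez Hertz and Z. Wang, \emph{Invariant measures and measurable projective factors for actions of higher-rank lattices on manifolds}, arXiv:1609.05565.

\bibitem{bu} M. Burger, \emph{Kazhdan constants for $SL(3,\mathbb Z)$}, J. Reine Angew. Math. 413 (1991), 36--67.

\bibitem{cms} I. Chatterji, D. Witte Morris and R. Shah, \emph{Relative property (T) for nilpotent subgroups}, arXiv:1702.01801.

\bibitem{ek} M. Einsiedler and A. Katok, \emph{Invariant measures on $G/\Gamma$ for split simple Lie groups}, Comm. Pure Appl. Math. 56 (2003), 1184--1221.

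\bibitem{fu} H. Furstenberg, \emph{Noncommuting random products}, Trans. Amer. Math. Soc. 108 (1963), 377--428.

\bibitem{gr} M. Gromov, \emph{Rigid transformations groups}, in G\'eom\'etrie diff\'erentielle (Paris, 1986), Hermann, 1988, 65--139.

\bibitem{km} A. Karlsson and G. Margulis, \emph{A multiplicative ergodic theorem and nonpositively curved spaces}, Comm. Math. Phys. 208 (1999), 107--123.

\bibitem{ku} T. Kuusalo, \emph{Boundary mappings of geometric isomorphisms of Fuchsian groups}, Ann. Acad. Sci. Fenn. Ser. A I 545 (1973).

\bibitem{le} F. Ledrappier, \emph{Positivity of the exponent for stationary sequences of matrices}, Lecture Notes in Math. 1186, Springer, 1986, 56--73.

\bibitem{lz} A. Lubotzky and R. J. Zimmer, \emph{Arithmetic structure of fundamental groups and actions of semisimple Lie groups}, Topology 40 (2001), 851--869.

\bibitem{me} K. Melnick, \emph{A Frobenius theorem for Cartan geometries, with applications}, arXiv:0812.0624.

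\bibitem{mo} S. Mozes, \emph{Epimorphic subgroups and invariant measures}, Ergodic Theory Dynam. Systems 15 (1995), 1207--1210.

\bibitem{nz1} A. Nevo and R. J. Zimmer, \emph{Homogenous projective factors for actions of semi-simple Lie groups}, Invent. Math. 138 (1999), 229--252.

\bibitem{nz2} A. Nevo and R. J. Zimmer, \emph{A structure theorem for actions of semisimple Lie groups}, Ann. of Math. 156 (2002), 565--594.

\bibitem{nz3} A. Nevo and R. J. Zimmer, \emph{Invariant rigid geometric structures and smooth projective factors}, arXiv:0708.0766.

\bibitem{rag} M. S. Raghunathan, \emph{A proof of Oseledec's multiplicative ergodic theorem}, Israel J. Math. 32 (1979), 356--362.

\bibitem{ra} M. Ratner, \emph{On Raghunathan's measure conjecture}, Ann. of Math. 134 (1991), 545--607.

\bibitem{rw} F. Rodriguez Hertz and Z. Wang, \emph{Real-analytic actions of higher-rank lattices preserving an ergodic volume}, arXiv:2611.27557.

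\bibitem{z1} R. J. Zimmer, \emph{Ergodic Theory and Semisimple Groups}, Birkh\"auser, 1984.

\bibitem{z2} R. J. Zimmer, \emph{Superrigidity, Ratner's theorem, and fundamental groups}, Israel J. Math. 74 (1991), 199--207.

\end{thebibliography}
\end{document}
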